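# A short proof of the Dasgupta–Gupta characterization of affine three-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta and Gupta proved that a factorial affine threefold over an algebraically closed field of characteristic zero is affine three-space if it has trivial Makar-Limanov invariant and a locally nilpotent derivation with a slice. We give a short proof from the definitions. The earlier proofs end with a structure theorem for affine curves. We replace that theorem by a single division with remainder. The proof does not use finite generation.

## 1. The theorem and its known proofs

Throughout, $k$ is a field of characteristic zero, rings are commutative $k$-algebras, and derivations are $k$-linear. We write $R^{[n]}$ for a polynomial ring in $n$ variables over $R$.

A derivation $D$ of $B$ is *locally nilpotent* (an *LND*) if every element of $B$ is killed by a power of $D$. A *slice* of $D$ is an element $t$ with $Dt=1$. The ring $\mathrm{ML}(B)$ is the intersection of the kernels of all LNDs of $B$. The ring $\mathrm{ML}^*(B)$ is the intersection of the kernels of those that have a slice, and is $B$ if there are none.

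**Theorem 1** (Dasgupta–Gupta [DG, Theorem 4.6]). *Let $k$ be algebraically closed, and let $B$ be a finitely generated $k$-algebra that is a UFD of dimension $3$. The following are equivalent:*

- (I) $B=k^{[3]}$;
- (II) $\mathrm{ML}^*(B)=k$;
- (III) $\mathrm{ML}(B)=k$ *and* $\mathrm{ML}^*(B)\ne B$.

### Previous proofs

The proof in [DG] goes through a classification by the transcendence degrees of the two invariants. The shortest proof I know is Sai Krishna's [SK, Theorem 4.1], which also works in positive characteristic. Both write $B=C^{[1]}$ and then rely on three quoted theorems.

1. **Semi-rigidity** [CM2, Theorem 3.1]. If an affine domain $C$ has no nonzero LND, then $\mathrm{ML}(C^{[1]})=C$.
2. **A theorem on surfaces** [F, Lemma 2.10], [Cr, Theorem 3.1]. A two-dimensional affine UFD over $k=\bar k$ with a nonzero LND is a polynomial ring over the kernel $A$.
3. **A theorem on curves** [F, Lemma 2.9]. A one-dimensional affine UFD over $k=\bar k$ has the form $k[x,1/q(x)]$.

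Items 2 and 3 together give Miyanishi's characterization of the plane [Mi]. Item 3 is the least elementary input. Its usual proof completes the curve and uses the fact that the Jacobian of a curve of positive genus is not a finitely generated group.

A second route [SK, Theorem 4.5] uses a different theorem on curves: $\mathrm{ML}(A^{[n]})=\mathrm{ML}(A)$ when $A$ has transcendence degree one. In [SK] this is deduced from the invariance theorem of Abhyankar, Eakin and Heinzer [AEH]. In [CM1] it is proved by specialization, Lüroth's theorem and a conductor argument.

Gaifullin and Shafarevich [GS] proved that $\mathrm{ML}^*=\mathrm{ML}$ for every affine domain over $k=\bar k$ that has an LND with a slice. This gives (II) ⇔ (III), but not (I).

### What is new

The proof below needs no theorem on curves. The surface step already uses the elementary identity $A=k+pA$ for primes $p\in A$. The observation of this note is that the same identity finishes the proof: it is a division with remainder, and the hypothesis on $\mathrm{ML}(B)$ supplies a degree that the division lowers. In fact, *any* prime of $A$ generates $A$.

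This removes Jacobians, Lüroth's theorem, the Abhyankar–Eakin–Heinzer theorem and finite generation. What is needed from items 1 and 2 is proved in place. The only prerequisites are the Leibniz rule, unique factorization and transcendence degree.

At no extra cost, we prove the following stronger statement.

**Theorem 2.** *Let $k$ be algebraically closed, and let $B$ be a UFD of transcendence degree $3$ over $k$, not necessarily finitely generated. If $B$ has an LND with a slice, then $B$ is a polynomial ring over $\mathrm{ML}(B)$.*

For finitely generated $B$, this follows from [DG, Proposition 4.3 and Lemma 4.5].

*Theorem 2 implies Theorem 1.* The three partial derivatives of $k^{[3]}$ have slices and common kernel $k$, so (I) implies (II). Since $k\subseteq \mathrm{ML}(B)\subseteq \mathrm{ML}^*(B)$ and $B\neq k$, (II) implies (III). Under (III), some LND has a slice, and $B$ has transcendence degree $\dim B=3$. Theorem 2 then gives (I). ∎

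## 2. Two consequences of the Leibniz rule

Let $D$ be an LND of a domain $R$, with kernel $K$. For $f\ne0$, let $\deg_D f$ be the largest $n$ with $D^nf\neq0$. A *local slice* is an element $y$ with $Dy\in K\setminus\{0\}$. If $D\ne0$, local slices exist: take $y=D^{n-1}f$, where $n=\deg_Df\geq1$. The following facts are standard.

**Lemma.**

(a) *For nonzero $f,g\in R$, we have $\deg_D(fg)=\deg_Df+\deg_Dg$. Hence $K$ contains all divisors of its nonzero elements, and in particular all units. Also, $f\mid Df$ forces $Df=0$.*

(b) *Let $y$ be a local slice and $a=Dy$. Then $y$ is transcendental over $K$, and each $f\in R$ satisfies $a^Nf\in K[y]$ for some $N\geq0$.*

*Proof.* (a) If the degrees are $m$ and $n$, then $D^{m+n}(fg)=\binom{m+n}{m}D^mf\,D^ng$, which is a nonzero element of $K$. For the last assertion, a nonzero $Df$ has smaller degree than $f$, so it is not a multiple of $f$.

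(b) The operator $D^n$ sends $c_ny^n+\dots+c_0$, with $c_i\in K$, to $n!\,a^nc_n$. This proves transcendence. If $\deg_Df=n$, it also shows that $D^n$ kills $n!\,a^nf-(D^nf)y^n$. The second claim follows by induction on $n$. ∎

## 3. Proof of Theorem 2

"Prime" always means a prime element of $B$. Since polynomials over $k$ split into linear factors, we have:

> (∗) If a prime $p$ divides $g(u)$, where $u\in B$ and $0\ne g\in k[U]$, then $p$ divides $u-\lambda$ for some $\lambda\in k$.

Let $\partial$ be an LND with a slice $t$, and put $C=\ker\partial$. By (b), $B=C[t]$ is a polynomial ring, $\partial=d/dt$, and $C$ has transcendence degree $2$. If $\mathrm{ML}(B)=C$, we are done. So assume that some LND $D$ of $B$ has $D(C)\neq0$.

**Step 1. $C$ has a nonzero LND $\delta$.**

For $c\in C$, write $Dc=\sum_i\delta_i(c)t^i$. Each $\delta_i$ is a derivation of $C$. All but finitely many of them vanish on a fixed transcendence basis, and hence on $C$, since the characteristic is zero.

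Let $m$ be the least integer such that $\delta_i=0$ for all $i>m$ and $\deg_t(Dt)\le m+1$. Then $m\geq0$, because $D(C)\ne0$. Put $\delta=\delta_m$, and let $b\in C$ be the coefficient of $t^{m+1}$ in $Dt$. By minimality, $\delta$ and $b$ are not both zero. Extend $\delta$ to $B$ by $\delta t=0$, and set
$$\Delta=t^m\delta+b\,t^{m+1}\partial .$$

For $c\in C$, we have $\Delta(ct^j)\in Ct^{j+m}$, and $D(ct^j)-\Delta(ct^j)$ has $t$-degree less than $j+m$. So $\Delta^n(ct^j)$ is the term of degree $j+nm$ in $D^n(ct^j)$, and $\Delta$ is an LND. Since $t$ divides $\Delta t=bt^{m+1}$, (a) gives $b=0$. Thus $\delta\ne0$, and $\Delta^nc=t^{mn}\delta^nc$ shows that $\delta$ is locally nilpotent. This completes Step 1.

Put
$$A=\{c\in C:\delta c=0\}=\ker\partial\cap\ker\Delta\ \supseteq\ \mathrm{ML}(B).$$
By (b), $A$ has transcendence degree $1$. By (a), each of $A$ and $C$ contains all divisors in $B$ of its nonzero elements. In particular, every nonzero element of $A$ is a product of a unit and primes, all lying in $A$.

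**Step 2. $A=k+pA$ for every prime $p\in A$.**

Let $u\in A$. There is a nonzero $F\in k[P,U]$ with $F(p,u)=0$. After dividing $F$ by a power of $P$, we may assume $F(0,U)\ne0$. Since $p$ divides $F(0,u)$, (∗) gives $u-\lambda=pu'$ with $\lambda\in k$ and $u'\in B$. The element $u'$ is zero or divides a nonzero element of $A$, so $u'\in A$.

**Step 3. $C=A[y]$ for a local slice $y$.**

Choose a local slice $y\in C$ of $\delta$ such that $a=\delta y$ has the fewest prime factors, counted with multiplicity. By (b), each element of $C$ is carried into $A[y]$ by a power of $a$. Cancelling one prime at a time, it suffices to show:

> If $p\in A$ is prime, $f\in C$ and $pf\in A[y]$, then $f\in A[y]$.

Apply Step 2 to the coefficients of $pf$. This gives $pf=g(y)+ph$ with $g\in k[U]$ and $h\in A[y]$. If $g\neq0$, then (∗) gives $y-\lambda=py'$, and $y'\in C$. Now $a=p\,\delta y'$, so $y'$ is a local slice and $\delta y'$ has fewer prime factors than $a$. This contradicts the choice of $y$. Hence $g=0$ and $f=h\in A[y]$.

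Thus $B=A[y,t]=A^{[2]}$. If $\mathrm{ML}(B)=A$, we are done. So assume that some LND $E$ of $B$ has $E(A)\ne0$.

**Step 4. $A=k[x]$.**

Since $E$ kills units, there is a prime $x\in A$ with $Ex\neq0$. Suppose $A\ne k[x]$, and take $u\in A\setminus k[x]$ with $\deg_Eu$ least. By Step 2, $u=\lambda+xu'$ with $\lambda\in k$ and $u'\in A$. Then $u'\notin k[x]$, but
$$\deg_Eu=\deg_E(u-\lambda)=\deg_Ex+\deg_Eu'>\deg_Eu',$$
a contradiction. (Degrees are computed in $B$, so $E$ need not preserve $A$.)

Therefore $B=k[x,y,t]=k^{[3]}$. In this last case $\mathrm{ML}(B)=k$, and the proof is complete. ∎

## 4. Consequences

The same argument gives the other principal results of [DG].

**Corollary 3** (cf. [DG, Theorem 3.8]). *Let $k$ be any field of characteristic zero, and let $B$ be a domain of transcendence degree $2$ over $k$. If $\mathrm{ML}(B)=k$ and $\mathrm{ML}^*(B)\ne B$, then $B=k^{[2]}$.*

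*Proof.* By (b), $B=C[t]$, where $C$ has transcendence degree $1$. In particular $C\ne\mathrm{ML}(B)$. Step 1 used only that $C$ is a domain of finite transcendence degree, so $C$ has a nonzero LND. By (b), its kernel $A$ is algebraic over $k$, and hence is a field. Units lie in $\mathrm{ML}(B)$, so $A=k$. Now (b) gives $C=k[y]$. ∎

**Corollary 4** (cf. [DG, Proposition 4.3 and Lemma 4.5]). *Under the hypotheses of Theorem 2, $\mathrm{ML}^*(B)=\mathrm{ML}(B)$, and this ring is a UFD with no nonzero LND.*

*Proof.* Write $B=M^{[r]}$ with $M=\mathrm{ML}(B)$. The partial derivatives have slices and common kernel $M$, so $\mathrm{ML}^*(B)=M$. The ring $M$ is a UFD because $M^{[r]}$ is. Any LND of $M$ extends coefficientwise to an LND of $B$, so it vanishes on $M$. ∎

## 5. Sources of the ideas

No cited result is used in the proofs, but several of the ideas are known.

- The Lemma is textbook material [F].
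- Step 1 is the leading-form argument behind the semi-rigidity theorem of Makar-Limanov and Crachiola [ML], [CM2].
- Step 2 is a standard fact about residue fields.
- Step 3 is a compressed form of the minimal local slice argument in Kuroda's generalization [Ku, §3] of a theorem of Nakai [Na].
- Degree arguments for one-dimensional subrings of a polynomial ring are classical; see [ML], and compare [AEH, Proposition 4.8]. The conclusion of Step 4 also follows, for affine rings, from either theorem on curves in §1.

The contribution here is the division argument of Step 4, applied inside a ring not yet known to be polynomial. It makes both theorems on curves unnecessary and leaves a complete elementary proof of Theorem 1.

## References

[AEH] S. S. Abhyankar, P. Eakin and W. Heinzer, *On the uniqueness of the coefficient ring in a polynomial ring*, J. Algebra 23 (1972), 310–342.

[Cr] A. J. Crachiola, *Cancellation for two-dimensional unique factorization domains*, J. Pure Appl. Algebra 213 (2009), 1735–1738.

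[CM1] A. J. Crachiola and L. Makar-Limanov, *On the rigidity of small domains*, J. Algebra 284 (2005), 1–12.

[CM2] A. J. Crachiola and L. Makar-Limanov, *An algebraic proof of a cancellation theorem for surfaces*, J. Algebra 320 (2008), 3113–3119.

[DG] N. Dasgupta and N. Gupta, *An algebraic characterization of the affine three space*, arXiv:1709.00169.

[F] G. Freudenburg, *Algebraic Theory of Locally Nilpotent Derivations*, 2nd ed., Encyclopaedia Math. Sci. 136, Springer, 2017.

[GS] S. Gaifullin and A. Shafarevich, *Modified Makar-Limanov and Derksen invariants*, arXiv:2212.05899.

[Ku] S. Kuroda, *A generalization of Nakai's theorem on locally finite iterative higher derivations*, arXiv:1412.1598.

[ML] L. Makar-Limanov, *Locally nilpotent derivations, a new ring invariant and applications*, lecture notes.

[Mi] M. Miyanishi, *An algebraic characterization of the affine plane*, J. Math. Kyoto Univ. 15 (1975), 169–184.

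[Na] Y. Nakai, *On locally finite iterative higher derivations*, Osaka J. Math. 15 (1978), 655–662.

[SK] P. M. S. Sai Krishna, *An algebraic characterization of the affine three space in arbitrary characteristic*, arXiv:2308.05424.
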